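\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\SRev}{\textnormal{\textsc{SRev}}}
\newcommand{\DRev}{\textnormal{\textsc{DRev}}}
\newcommand{\MonRev}{\textnormal{\textsc{MonRev}}}
\newcommand{\MonDRev}{\textnormal{\textsc{MonDRev}}}
\newcommand{\AMonRev}{\textnormal{\textsc{AMonRev}}}
\newcommand{\SymDRev}{\textnormal{\textsc{SymDRev}}}
\newcommand{\SymSRev}{\textnormal{\textsc{SymSRev}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
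\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Lotteries and Monotonicity in Selling Multiple Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A selling mechanism is \emph{monotonic} if raising the buyer's values never lowers his payment. With $k$ goods, monotonic mechanisms are known to earn at most $k$ times the revenue of selling separately. We show that the exponent in this bound cannot be improved, even when separate selling is replaced by the best \emph{deterministic monotonic} mechanism: lotteries can multiply the monotonic revenue by $k^{1-o(1)}$. No lower bound above $1$ was known for this ratio. We also characterize monotonicity by an exchange property of prices, and show that the worst-case ratio of symmetric deterministic revenue to separate revenue is $\Theta(\log k)$.
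\end{abstract}

\tableofcontents

\section{Introduction}

A seller offers $k$ goods to a buyer whose values are additive and drawn from a known, possibly correlated, distribution. For one good a posted price is optimal. For several goods two things change. The seller may need \emph{lotteries}, and can lose all but an arbitrarily small fraction of the revenue without them (Briest, Chawla, Kleinberg, and Weinberg 2015; Hart and Nisan 2019). The seller may also need \emph{nonmonotonic} mechanisms, in which the payment sometimes falls when all the values rise (Hart and Reny 2015).

\begin{example}\label{ex:hr}\normalfont
\emph{A nonmonotonic menu} (Hart and Reny 2015). Good 1 costs $1$, good 2 costs $2$, and the pair costs $4$. With values $(0,2.2)$ the buyer takes good 2. With the higher values $(1.8,2.5)$ he moves to good 1, and his payment is halved.
\end{example}

A seller whose mechanism is monotonic is never hurt by having underestimated the buyer, or by improving the goods. It is therefore natural to ask what such mechanisms look like and how much they earn. Ben Moshe, Hart, and Nisan (2022), henceforth BHN, proved that their revenue $\MonRev$ is at most $k$ times the revenue $\SRev$ of selling separately. For the two classes of monotonic mechanisms found by Hart and Reny, the submodular ones and the symmetric deterministic ones, they reduced $k$ to $O(\log k)$ and $O(\log^2k)$, respectively. Their examples give a gap of order $\log k$.

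This leaves open the possibility that monotonicity makes the problem simple, and in particular that it removes the need for lotteries. Let $\MonDRev$ be the maximal revenue of mechanisms that are both monotonic and deterministic. Open Problem 5 of BHN asks for the worst-case ratio $\MonRev/\MonDRev$, for which the known bounds are $1$ and $k$. Our main result places the answer at the top of this range (Theorem \ref{th:main} in Section \ref{s:main}):

\begin{quote}
$\bullet$ \textbf{Result A.} \emph{For every $\varepsilon>0$ and every large enough $k$ there is a $k$-good valuation $X$ with}
\[
\MonRev(X)\;\geq\;k^{1-\varepsilon}\cdot\MonDRev(X)\;>\;0.
\]
\end{quote}

The buyer in Result A wants only a bounded number $r=r(\varepsilon)$ of goods, and values them equally. For such a buyer, lotteries gain at most the constant factor $r$ when monotonicity is not required. Here it is thus monotonicity itself that creates the need for lotteries. Result A also determines the exponents in Open Problems 2 and 3 of BHN: the worst-case ratios of $\MonRev$ to the separate revenue and to the allocation-monotonic revenue are both $k^{1-o(1)}$ (Corollary \ref{c:ratios}).

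The main difficulty is to bound \emph{all} deterministic monotonic mechanisms. We show that the sets of goods available at different price levels must obey a rule similar to circuit elimination in matroids. Charging a high price for one family of sets then restricts what can be charged at every lower level. We build families of sets for which these restrictions spread from a few goods to a large part of the market, even if the seller uses only a tiny portion of a family. Lotteries avoid the restrictions, because they can increase the allocation in very small steps.

Next, we turn to what BHN call their main open problem, which is to characterize monotonicity. They give criteria for deterministic mechanisms and a differential condition for smooth ones. The following condition on the canonical pricing function $p$ covers all mechanisms (Theorem \ref{th:char} in Section \ref{s:char}; ties are broken in the seller's favor):

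\begin{quote}
$\bullet$ \textbf{Result B.} \emph{A mechanism is monotonic if and only if, for any two allocations $g,h$ with $p(h)<p(g)<\infty$, one can move some $z\geq0$ from $g$ to $h$ so that}
\[
p(g-z)\leq p(h)\quad\text{and}\quad p(h+z)\leq p(g).
\]
\end{quote}

This is a form of the parallelogram property that Dziewulski and Quah (2024) introduced to characterize normal demand. What we add is its equivalence with monotonicity of payments.

Finally, we close the gap between $\log k$ and $\log^2k$ in Open Problem 4 of BHN (Theorem \ref{th:sym} in Section \ref{s:sym}):

\begin{quote}
$\bullet$ \textbf{Result C.} \emph{For every $k$-good valuation $X$, the revenue of symmetric deterministic mechanisms satisfies}
\[
\SymDRev(X)\;\leq\;O(\log k)\cdot\SRev(X).
\]
\end{quote}

In later work on monotonic mechanisms, Hart and Nisan (2026a) prove that optimal ones exist when the valuation has finite expectation, and Hart and Nisan (2026b) show that a mechanism that is monotonic on a finite set of types may have no monotonic extension. As in BHN, we require monotonicity on the whole space of types. Correlation is necessary for Result A, since for independent goods separate selling or bundling yields a constant fraction of the optimal revenue (Babaioff, Immorlica, Lucier, and Weinberg 2020).

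Section \ref{s:prelim} sets up the model. Sections \ref{s:main}, \ref{s:char}, and \ref{s:sym}, which can be read independently, prove the three results, and Section \ref{s:open} lists some remaining questions. The combinatorial proposition behind Result A is proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

We use the model of BHN. The set of goods is $K$, with $|K|=k$. A buyer of type $x\in\mathbb{R}_+^k$ values $S\subseteq K$ at $x(S):=\sum_{a\in S}x_a$. We write $\one_S$ for the indicator vector of $S$, and $S+a$ and $S-a$ for $S\cup\{a\}$ and $S\setminus\{a\}$.

A \emph{mechanism} $\mu=(q,s)$ gives each type $x$ an allocation $q(x)\in[0,1]^k$ for a payment $s(x)\geq0$. The buyer's payoff is $b(x):=q(x)\cdot x-s(x)$. Every mechanism is assumed to be individually rational (IR), $b(x)\geq0$, and incentive compatible (IC), $b(x)\geq q(y)\cdot x-s(y)$ for all $x,y$. In particular $s(\mathbf{0})=0$. The mechanism is \emph{monotonic} if $s$ is nondecreasing on $\mathbb{R}_+^k$, and \emph{allocation monotonic} if $q$ is. It is \emph{deterministic} if $q$ takes values in $\{0,1\}^k$; we then view $q(x)$ as a set.

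The revenue from a random valuation $X$ is $R(\mu;X):=\EE[s(X)]$, and $\Rev(X)$ is its supremum over all mechanisms. The suprema over deterministic, monotonic, monotonic deterministic, and allocation-monotonic mechanisms are $\DRev$, $\MonRev$, $\MonDRev$, and $\AMonRev$. The separate revenue is $\SRev(X):=\sum_a\Rev(X_a)$. Posting a price for each good is monotonic and deterministic, so Theorems A and D of BHN give
\begin{gather}
\SRev(X)\leq\MonDRev(X)\leq\MonRev(X)\leq k\cdot\SRev(X),\label{eq:bhn}\\
\SRev(X)\leq\AMonRev(X)\leq2\ln(2k)\cdot\SRev(X).\label{eq:amon}
\end{gather}

\subsection{Pricing Functions}

The \emph{canonical pricing function} of $\mu$ is $p(g):=\sup_{x\geq0}(g\cdot x-b(x))$, for $g\in[0,1]^k$. It takes values in $[0,\infty]$, is nondecreasing, convex, and lower semicontinuous, and satisfies
\[
p(\mathbf{0})=0,\qquad p(q(x))=s(x),\qquad b(x)=\max_{g\in[0,1]^k}(g\cdot x-p(g))
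\]
(BHN, Section 2.3). The mechanism is \emph{seller favorable} if $q(x)$ always has the highest price among the maximizers. Breaking ties in this way preserves monotonicity (BHN, Appendix A.3).

\subsection{Monotonicity along Rays}

The following is an integral form of the observation in Appendix A.3 of BHN that a smooth monotonic mechanism has allocations that are nondecreasing along rays.

\begin{lemma}\label{l:ray}
If $\mu$ is monotonic and $0<t\leq t'$, then $b(t'x)/t'-b(tx)/t$ is nondecreasing in $x$.
\end{lemma}

\begin{proof}
By IC, the function $u\mapsto b(ux)$ is convex, with derivative $q(ux)\cdot x$ almost everywhere. Thus $b(ux)/u$ is locally Lipschitz in $u>0$, with derivative $s(ux)/u^2$ almost everywhere. The difference therefore equals $\int_t^{t'}s(ux)u^{-2}\,\mathrm{d}u$.
\end{proof}

\section{Revenue of Deterministic Monotonic Mechanisms}\label{s:main}

\begin{theorema}\label{th:main}
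For every $\varepsilon>0$ there are $r$ and $k_0$ such that for every $k\geq k_0$ there is a finitely supported $k$-good random valuation $X$ with
\[
\MonRev(X)\geq k^{1-\varepsilon}\cdot\MonDRev(X)>0.
\]
Every value of $X$ is a multiple of the indicator vector of a set of $r$ goods.
\end{theorema}

Together with (\ref{eq:bhn}) and (\ref{eq:amon}), this gives:

\begin{corollary}\label{c:ratios}
The supremum over $k$-good valuations of each of the ratios
\[
\frac{\MonRev}{\MonDRev},\qquad\frac{\MonRev}{\SRev},\qquad\frac{\MonRev}{\AMonRev}
\]
is $k^{1-o(1)}$ as $k\rightarrow\infty$.
\end{corollary}

We first define $X$, then construct a monotonic mechanism for it, and then bound the revenue of the deterministic ones.

\subsection{The Valuation}\label{sus:val}

Fix an integer $m\geq5$, and put
\[
d:=12m(m+1)^2+1,\qquad r:=2dm.
\]
Let $n>r$ be a prime that is sufficiently large in terms of $m$, and let $\FF$ be the field with $n$ elements. The set of goods is
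\[
K:=\{1,\dots,r\}\times\FF\times\FF^m,\qquad\text{so that}\quad k=rn^{m+1}.
\]
We say that the good $(i,\lambda,w)$ lies in \emph{column} $i$.

Let $\Omega$ be the set of all $\omega=(P_1,Q_1,\dots,P_m,Q_m,\lambda_1,\dots,\lambda_r)$, where the $P_t$ and $Q_t$ are polynomials over $\FF$ of degree less than $d$, and $\lambda_i\in\FF$. Let $\PP$ be the uniform probability on $\Omega$. Each $\omega$ selects one good in each column:
\[
a_i(\omega):=\Big(i,\ \lambda_i,\ \big(P_t(i)+\lambda_iQ_t(i)\big)_{t=1,\dots,m}\Big).
\]
Enumerate $(\FF^m)^r$ as $z^1,\dots,z^L$, where $L:=n^{mr}$. We call $j=1,\dots,L$ \emph{levels}. Let $a_i^j(\omega)$ be obtained by adding $z_i^j$ to the third component of $a_i(\omega)$. For a set $I$ of columns put $A_I^j(\omega):=\{a_i^j(\omega):i\in I\}$, and drop the subscript when $I$ consists of all the columns. Let $\cA_j:=\{A^j(\omega):\omega\in\Omega\}$ and $\sigma:=n^{m-1}$. We have:

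\begin{description}
\item[(F1)] If $|I|\leq d$, the distribution of $A_I^j$ does not depend on $j$.
\item[(F2)] Any set of $r$ goods belongs to at most $L/\sigma^r$ of the families $\cA_j$.
\end{description}

Indeed, the values of a uniform polynomial of degree less than $d$ at $d$ distinct points are independent and uniform. So for $|I|\leq d$ the goods $a_i^j$, $i\in I$, are independent and uniform in their columns, which gives (F1). For (F2), the set $A^j(\omega)$ and the $2m$ polynomials together determine $z^j$, and there are $n^{2dm}=n^r=L/\sigma^r$ choices of polynomials.

As in Briest et al.\ (2015) and Hart and Nisan (2019), we place the levels at widely separated scales. Put
\[
M:=Lr(3k^2)^{2^k}.
\]
For each level $j$, with probability $M^{-j}$ let $X=M^j\one_{A^j(\omega)}$, where $\omega$ is uniform. With the remaining probability let $X=\mathbf{0}$.

\subsection{A Monotonic Mechanism with Lotteries}

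\begin{proposition}\label{p:lower}
$\MonRev(X)\geq n^{m-1}/2$.
\end{proposition}

We use the greedy theorem of Edmonds (1970): if $f:2^K\rightarrow\mathbb{R}$ is nondecreasing and submodular with $f(\emptyset)=0$, and $G(f):=\{g\geq0:g(S)\leq f(S)\text{ for all }S\subseteq K\}$, then for every $x\geq0$
\begin{equation}\label{eq:greedy}
\max_{g\in G(f)}g\cdot x=\int_0^\infty f(\{a:x_a>t\})\,\mathrm{d}t.
\end{equation}

\begin{proof}
Let $e_j(S)$ be the number of members of $\cA_j$ contained in $S$, and define
\[
u_j(S):=\min\Big\{1,\ e_j(S)+\frac{|S|}{\sigma}\Big\},\qquad
\varphi(S):=\sum_{\ell=0}^{|S|-1}\Big[1-\frac{\ell}{\sigma}\Big]_+,
\]
\[
f_j:=\frac12\Big(\varphi+\frac{\sigma}{L}\sum_{l=1}^ju_l\Big)\qquad\text{for }j=0,\dots,L.
\]
All these functions are nondecreasing and vanish at $\emptyset$, and $f_j(\{a\})\leq1$ for every good $a$.

We claim that $f_j$ is submodular. Fix $S$ and distinct $a,a'\notin S$, and write $\Delta f:=f(S+a+a')-f(S+a)-f(S+a')+f(S)$. We need $\Delta f_j\leq0$. If $|S|\geq\sigma$, then $\Delta\varphi=\Delta u_l=0$. Suppose that $|S|<\sigma$, so that $\Delta\varphi=-1/\sigma$. The number $\Delta e_l\geq0$ counts the members of $\cA_l$ that contain $a,a'$ and are contained in $S+a+a'$. The function $\min\{1,\cdot\}$ is concave and $1$-Lipschitz, and $e_l(S)+|S|/\sigma$ is nondecreasing in $S$; hence $\Delta u_l\leq\Delta e_l$. At most $\sigma^{r-2}$ sets of size $r$ lie between $\{a,a'\}$ and $S+a+a'$, so (F2) gives $\sum_{l=1}^L\Delta e_l\leq L/\sigma^2$. Thus $2\Delta f_j\leq-1/\sigma+1/\sigma=0$.

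Put $\theta:=\sigma/(2L)$, $\pi_0:=0$, and $\pi_j:=\theta M^j$ for $j\geq1$. Offer every vertex of $G(f_j)\subseteq[0,1]^k$ at the price $\pi_j$. With $F_j(x):=\max_{g\in G(f_j)}g\cdot x$, the buyer chooses an index $j$ that maximizes $F_j(x)-\pi_j$; let him take the largest such index.

For $l<j$ the set function $f_j-f_l=\theta(u_{l+1}+\dots+u_j)$ is nondecreasing. By (\ref{eq:greedy}), $F_j-F_l$ is then nondecreasing in $x$. So if $j$ is chosen at $x$, it is at least as good as every $l<j$ at every $y\geq x$, and the index chosen at $y$ is at least $j$. The mechanism is therefore monotonic.

Finally, let $x=M^j\one_A$ with $A\in\cA_j$. For every $l<j$ we have $F_j(x)-F_l(x)\geq M^j\theta u_j(A)=\pi_j$. This type thus pays at least $\pi_j$, and the revenue is at least $\sum_jM^{-j}\pi_j=\sigma/2$.
\end{proof}

\subsection{The Structure of Deterministic Monotonic Mechanisms}

Fix a deterministic monotonic mechanism $\mu=(q,s)$; no assumption is made on how it breaks ties. By IC the allocation determines the payment, so $s$ takes at most $2^k$ values. For each $j=0,\dots,L$, consider the $2^k+1$ disjoint intervals $(\tau,3k^2\tau]$ with $\tau=rM^j(3k^2)^\ell$ and $0\leq\ell\leq2^k$. One of them contains no value of $s$. We thus get $\tau_0<\dots<\tau_L$ such that
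\begin{equation}\label{eq:tau}
rM^j\leq\tau_j\leq M^{j+1}/L\quad\text{and}\quad s(x)\notin(\tau_j,3k^2\tau_j]\text{ for all }x.
\end{equation}
Define
\[
\cK_j:=\{B\subseteq K:B\subseteq q(y)\text{ for some }y\text{ with }s(y)\leq\tau_j\},\qquad
N_j(x):=\max_{B\in\cK_j}x(B).
\]
So $\cK_j$ consists of the sets that can be obtained for at most $\tau_j$. These families contain $\emptyset$, are closed under taking subsets, and increase with $j$.

\begin{lemma}\label{l:grid}
For $l\leq j$ the function $N_j-N_l$ is nondecreasing on the grid $\{0,1,\dots,k\}^K$.
\end{lemma}

\begin{proof}
Put $t_j:=3\tau_j$. For $x$ in the grid, IR gives $s(t_jx)\leq3k^2\tau_j$. By (\ref{eq:tau}) we get $s(t_jx)\leq\tau_j$, and so $b(t_jx)\leq t_jN_j(x)$. On the other hand, IC gives $b(t_jx)\geq t_jN_j(x)-\tau_j$. Thus
\[
0\leq N_j(x)-b(t_jx)/t_j\leq1/3.
\]
For $x\leq y$ in the grid, Lemma \ref{l:ray} now yields $(N_j-N_l)(y)-(N_j-N_l)(x)\geq-2/3$. The left-hand side is an integer, so it is nonnegative.
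\end{proof}

For $S\subseteq K$ let
\[
T(S):=\{j\in\{1,\dots,L\}:\text{some subset of }S\text{ belongs to }\cK_j\setminus\cK_{j-1}\}.
\]
Then $T(\emptyset)=\emptyset$, and $T(S)$ grows with $S$. These sets of levels control the revenue.

\begin{lemma}\label{l:rev}
$R(\mu;X)\leq1+r\sum_{j=1}^L\PP[j\in T(A^j)]$.
\end{lemma}

\begin{proof}
Let $x=M^j\one_A$ with $A\in\cA_j$. By IR we have $s(x)\leq rM^j\leq\tau_j$, so $q(x)\cap A\in\cK_j$. If $j\notin T(A)$, this set belongs to $\cK_{j-1}$, and IC gives $s(x)\leq\tau_{j-1}\leq M^j/L$. Take expectations, multiply by $M^{-j}$, and sum over $j$.
\end{proof}

Say that the good $a$ \emph{brings} the level $j$ to the set $S$ if $j\in T(S+a)\setminus T(S)$. The next lemma is the only further property of $\mu$ that we need.

\begin{lemma}\label{l:bring}
Let $S'\subseteq S$. If $a$ brings $j'$ to $S'$ and brings $j$ to $S$, then $j'\leq j$. In particular, a good brings at most one level to any given set, and so $|T(K)|\leq k$.
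\end{lemma}

\begin{proof}
Suppose that $a$ brings $j$ to $S$. Then $a\notin S$, and $\cK_{j-1}$ and $\cK_j$ contain the same subsets of $S$. Let $B$ be any maximal one of these subsets. Let $x$ equal $k$ on $B$, equal $1$ on $(S+a)\setminus B$, and vanish elsewhere. A set that omits an element of $B$ is worth less than $k|B|$ at $x$. Since $B$ is maximal, for $l\in\{j-1,j\}$ we get $N_l(x)=k|B|+1$ if $B+a\in\cK_l$, and $N_l(x)=k|B|$ otherwise.

Some $C\subseteq S+a$ belongs to $\cK_j\setminus\cK_{j-1}$, and so $(N_j-N_{j-1})(\one_C)\geq1$. As $x\geq\one_C$, Lemma \ref{l:grid} gives $N_j(x)>N_{j-1}(x)$. Therefore
\begin{equation}\label{eq:two}
B+a\in\cK_j\qquad\text{and}\qquad N_{j-1}(x)=N_{j-1}(x-\one_{\{a\}}).
\end{equation}

Apply the second part of (\ref{eq:two}) to $S'$ and $j'$. It provides a grid point $x'$, supported on $S'+a$ and with $x'_a=1$, such that
\[
N_{j'-1}(x')=N_{j'-1}(x'-\one_{\{a\}}).
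\]
The first part of (\ref{eq:two}) holds for every maximal $B$. Hence every subset of $S$ in $\cK_j$ stays in $\cK_j$ when $a$ is added, and so
\[
N_j(x')=N_j(x'-\one_{\{a\}})+1.
\]
Thus $N_{j'-1}-N_j$ strictly decreases from $x'-\one_{\{a\}}$ to $x'$. By Lemma \ref{l:grid}, this forces $j'-1<j$. For the last assertion take $S'=S$, and then add the goods one at a time.
\end{proof}

\subsection{The Revenue Bound}

Let $\cC$ be a family of sets of goods. The \emph{$\cC$-closure} of a set $S$ is obtained by repeating the following step as long as possible: if some $C\in\cC$ has exactly one element outside the current set, add that element. The result is the smallest superset of $S$ to which no step applies, and so it does not depend on the order of the steps.

The families $\cA_j$ were chosen for the following property, which is proved in the Appendix.

\begin{proposition}\label{p:closure}
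Let $j$ be a level, let $I$ be a set of more than $d$ columns, and let $E\subseteq\Omega$ satisfy $\PP[E]\geq n^{-m}$. Put $\cC:=\{A_I^j(\omega):\omega\in E\}$. Then there is a set of at most $rn^2$ goods, called \emph{seeds}, whose $\cC$-closure contains at least $n^m$ goods of $\bigcup_{C\in\cC}C$.
\end{proposition}

\begin{proposition}\label{p:upper}
$\MonDRev(X)\leq c_mn^3$, where $c_m$ depends only on $m$.
\end{proposition}

\begin{proof}
Let $\mu$ and $T$ be as above. We go through the levels from $L$ down to $1$ and construct (nonrandom) sets $\emptyset=U_L\subseteq U_{L-1}\subseteq\dots\subseteq U_0\subseteq K$.

Given $U_j$, call $C$ a \emph{$j$-circuit} if it is an inclusion-minimal set with $j\in T(U_j\cup C)$. A $j$-circuit $C$ is disjoint from $U_j$, and each $a\in C$ brings $j$ to $U_j\cup(C-a)$. Let $E_{j,I}$ be the event that $A_I^j$ is a $j$-circuit. If $j\in T(A^j)$, then some subset of $A^j$ is a $j$-circuit, and so
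\begin{equation}\label{eq:union}
\PP[j\in T(A^j)]\leq\sum_I\PP[E_{j,I}].
\end{equation}
Call $j$ \emph{heavy} if $\PP[E_{j,I}]\geq n^{-m}$ for some $I$ with $|I|>d$. If $j$ is not heavy, put $U_{j-1}:=U_j$. If $j$ is heavy, apply Proposition \ref{p:closure} to one such event $E_{j,I}$. Add the seeds to $U_j$ one at a time, and let $U_{j-1}$ be the $\cC$-closure of the result.

The members of $\cC$ are $j$-circuits, so they are disjoint from $U_j$. Each heavy level therefore adds at least $n^m$ new goods. Hence there are at most $k/n^m=rn$ heavy levels, and at most $r^2n^3$ seeds in all. We now sum the right-hand side of (\ref{eq:union}) over $j$, in three parts.

\emph{(i) $I=\emptyset$.} Here $\PP[E_{j,\emptyset}]$ is $1$ if $j\in T(U_j)$, and $0$ otherwise. If $j\in T(U_j)$, then $j$ was brought by a good $a$ that was added at some heavy level $j'>j$. Suppose that $a$ was added by a closure step. The current set then contained $U_{j'}\cup(C-a)$ for a $j'$-circuit $C\ni a$, and $a$ brings $j'$ to $U_{j'}\cup(C-a)$. Lemma \ref{l:bring} gives $j'\leq j$, a contradiction. So $a$ is a seed. Each seed brings at most one level when it is added, and thus this part is at most $r^2n^3$.

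\emph{(ii) $1\leq|I|\leq d$.} Fix $I$ and a set $U$, and consider the levels $j$ with $U_j=U$. A nonempty set $C$ is a $j$-circuit for at most one of them, because a good $a\in C$ brings at most one level to $U\cup(C-a)$. By (F1), the probabilities $\PP[E_{j,I}]$ of these levels add up to at most $1$. There are at most $rn+1$ distinct sets $U_j$, so this part is at most $2^r(rn+1)$.

\emph{(iii) $|I|>d$.} The heavy levels contribute at most $2^rrn$. Any other level contributes at most $2^rn^{-m}$, and contributes nothing unless it lies in $T(K)$. Since $|T(K)|\leq k$, these levels also contribute at most $2^rrn$.

Lemma \ref{l:rev} now gives $R(\mu;X)\leq1+r^3n^3+r2^r(3rn+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $m\geq5$ with $5/(m+1)<\varepsilon$. Given a large $k$, let $n$ be the largest prime with $rn^{m+1}\leq k$. By Bertrand's postulate, $k<r(2n)^{m+1}$. Take the valuation of Section \ref{sus:val}, and add goods of value zero to reach $k$ goods. This changes neither revenue: ignoring the added goods, or restricting a mechanism to the types that do not value them, preserves monotonicity and determinism. Since $X$ is not identically zero, $\MonDRev(X)>0$. Propositions \ref{p:lower} and \ref{p:upper} give
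\[
\frac{\MonRev(X)}{\MonDRev(X)}\geq\frac{n^{m-4}}{2c_m}\geq c'_m\,k^{1-5/(m+1)}
\]
for some $c'_m>0$. For large $k$ this exceeds $k^{1-\varepsilon}$.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} The same valuation satisfies $\DRev(X)\geq\Rev(X)/r$. To see this, condition on the set $A$ of desired goods, and write $X=Y_A\one_A$. The conditional revenue of any mechanism is at most $r\cdot\Rev(Y_A)$ (BHN, Lemma 3.1). Now offer each $A$ at the optimal posted price for the single good $Y_A$. Every other set on offer omits a good of $A$, so the buyer takes $A$ whenever $Y_A$ is at least its price. Thus either requirement alone, determinism or monotonicity, leaves a revenue of order at least $n^{m-1}$, while the two together leave $O(n^3)$.

\emph{(b)} Drawing a deterministic monotonic mechanism at random yields at most $\MonDRev(X)$. So mixtures of such mechanisms also fall short of $\MonRev(X)$ by the factor $k^{1-\varepsilon}$.

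\section{Characterization of Monotonic Mechanisms}\label{s:char}

Let $p$ be the canonical pricing function of $\mu$. For a budget $w\geq0$ put
\[
G_w:=\{g\in[0,1]^k:p(g)\leq w\},\qquad V_w(x):=\max_{g\in G_w}g\cdot x.
\]
The set $G_w$ is nonempty, compact, and convex.

\begin{theorema}\label{th:char}
For a seller-favorable mechanism $\mu$ the following are equivalent:
\begin{description}
\item[(i)] $\mu$ is monotonic.
\item[(ii)] For all $0\leq w<w'$, the function $V_{w'}-V_w$ is nondecreasing on $\mathbb{R}_+^k$.
\item[(iii)] For all $g,h\in[0,1]^k$ with $p(h)<p(g)<\infty$ there is $z\geq0$ such that $g-z$ and $h+z$ lie in $[0,1]^k$, $p(g-z)\leq p(h)$, and $p(h+z)\leq p(g)$.
\end{description}
\end{theorema}

The connection between conditions like (ii) and (iii) is due to Dziewulski and Quah (2024). We include the short argument for the direction that we use.

\medskip
\begin{proof}
(i) implies (ii). As $w$ decreases to $0$, compactness gives $V_w(x)\rightarrow V_0(x)$, so we may assume that $w>0$. Since $p(\mathbf{0})<w$, Lagrange duality applies, and with multiplier $1/t$ it reads
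\[
V_w(x)=\inf_{t>0}\Phi(t,x,w),\qquad\text{where }\Phi(t,x,w):=\frac{b(tx)+w}{t}.
\]
Let $x\leq y$ and $t,t'>0$, and put $\Sigma:=\Phi(t,x,w)+\Phi(t',y,w')$. If $t\geq t'$, then
\[
\Sigma\geq\Phi(t,x,w')+\Phi(t',y,w),
\]
because the difference is $(w'-w)(1/t'-1/t)$. If $t<t'$, then Lemma \ref{l:ray} gives
\[
\Sigma\geq\Phi(t',x,w')+\Phi(t,y,w).
\]
In both cases $\Sigma\geq V_{w'}(x)+V_w(y)$. Taking the infimum over $t$ and $t'$ gives $V_w(x)+V_{w'}(y)\geq V_{w'}(x)+V_w(y)$, which is (ii).

(ii) implies (iii). Put $w:=p(h)$ and $w':=p(g)$. We claim that there are $g'\in G_w$ and $h'\in G_{w'}$ with $(g'+h',h')\geq(g+h,h)$. The pairs $(g'+h',h')$ form a compact convex set. If the claim fails, this set can be strictly separated from $(g+h,h)+\mathbb{R}_+^{2k}$, and so there are $x,u\geq0$ with
\[
V_w(x)+V_{w'}(x+u)<g\cdot x+h\cdot(x+u)\leq V_{w'}(x)+V_w(x+u).
\]
This contradicts (ii). Now let $z\geq0$ be the coordinatewise minimum of $h'-h$ and $g$. Then $0\leq g-z\leq g'$ and $h+z\leq h'$, and (iii) follows because $p$ is nondecreasing.

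(iii) implies (i). Suppose that $x\leq y$ and $s(x)>s(y)$. Apply (iii) to $g:=q(x)$ and $h:=q(y)$. Since $g$ is optimal at $x$,
\[
z\cdot y\geq z\cdot x\geq p(g)-p(g-z)\geq p(g)-p(h)\geq p(h+z)-p(h).
\]
So $h+z$ is also optimal at $y$. Its price is then $p(h)+z\cdot y\geq p(g)>p(h)$, which contradicts seller favorability.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} In Example \ref{ex:hr} take $g=(0,1)$ and $h=(1,0)$, so that $z=(0,\alpha)$. Here $p(g-z)=2(1-\alpha)$ and $p(h+z)=1+3\alpha$. Condition (iii) would need both $\alpha\geq1/2$ and $\alpha\leq1/3$.

\emph{(b)} Submodularity of $p$ prescribes the direction of the exchange. Take $z=\alpha[g-h]_+$, with $\alpha\in[0,1]$ chosen so that $p(g-z)=p(h)$. Submodularity and convexity give $p(g-z)+p(h+z)\leq p(g)+p(h)$, and (iii) follows. Monotonicity asks only that some direction work.

\section{Revenue of Symmetric Deterministic Mechanisms}\label{s:sym}

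A symmetric deterministic mechanism offers every set of $c$ goods at a price $p(c)\in[0,\infty]$, where $p$ is nondecreasing and $p(0)=0$. Let $\SymDRev(X)$ be the maximal revenue of these mechanisms. Let $H(t)$ be the number of goods with $X_a\geq t$. The revenue from the best common price per good is $\SymSRev(X):=\sup_{t>0}t\,\EE[H(t)]$, which is at most $\SRev(X)$.

\begin{theorema}\label{th:sym}
For every $k$-good random valuation $X$,
\[
\SymDRev(X)\leq32\ln(k+1)\cdot\SymSRev(X).
\]
\end{theorema}

By Example 6.2 of BHN the order $\log k$ cannot be lowered, even relative to $\SRev$. For the proof, put $R:=\SymSRev(X)$, and let $X_{(1)}\geq\dots\geq X_{(k)}$ be the ordered values.

\begin{lemma}\label{l:block}
For $0\leq c\leq c'\leq k$ and $w>0$,
\[
w\cdot\PP\big[X_{(c+1)}+\dots+X_{(c')}\geq w\big]\leq4R\ln\frac{c'+1}{c+1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell:=c'-c\geq1$. Let $Y$ be the sum, and put $\zeta:=\ell/(c+1)$, so that the right-hand side is $4R\ln(1+\zeta)$. Markov's inequality for $H(t)$ gives $\PP[X_{(c+1)}\geq t]\leq R/((c+1)t)$.

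If $\zeta\leq1$, use the fact that $Y\geq w$ implies $X_{(c+1)}\geq w/\ell$. This gives $w\PP[Y\geq w]\leq R\zeta\leq4R\ln(1+\zeta)$.

If $\zeta>1$, put $t_0:=w/(2\ell)$ and $t_1:=w/(c+1)$. The event $X_{(c+1)}\geq t_1$ has probability at most $R/w$. Outside it, $Y\leq w/2+\int_{t_0}^{t_1}H(t)\,\mathrm{d}t$. The integral has expectation at most $R\ln(2\zeta)$. Markov's inequality gives
\[
w\PP[Y\geq w]\leq R(1+2\ln(2\zeta))\leq4R\ln(1+\zeta),
\]
where the last step uses $4e\zeta^2\leq16\zeta^2\leq(1+\zeta)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $c(w):=\max\{c:p(c)\leq w\}$. A buyer whose payment lies in $(2w,4w]$ gets at most $c(4w)$ goods. He could have had his best $c(w)$ goods for at most $w$, so $X_{(c(w)+1)}+\dots+X_{(c(4w))}\geq w$. By Lemma \ref{l:block}, the revenue from these buyers is at most
\[
16R\big(\ln(c(4w)+1)-\ln(c(w)+1)\big).
\]
Sum over $w=2^j$ for all integers $j$. The terms with even $j$ telescope to at most $16R\ln(k+1)$, and so do those with odd $j$.
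\end{proof}

\section{Open Problems}\label{s:open}

\begin{enumerate}
\item Theorem \ref{th:main} determines the exponent of the worst-case ratio $\MonRev/\MonDRev$, but not the lower-order factor. Is the ratio at least $k$ divided by a power of $\log k$?
\item How large can $\MonRev/\DRev$ be? It is at most $k$ by (\ref{eq:bhn}), and at most $r$ for the valuations used here.
\item Can the gain in Theorem \ref{th:main} be obtained with coarse lotteries, for instance with all probabilities in $\{0,1/2,1\}$?
\end{enumerate}

\appendix
\section{Appendices}

\subsection{Appendix: Regular Subsets}

We need a regularization lemma of the kind proved by Alon, Newman, Shen, Tardos, and Vereshchagin (2007). The \emph{density} of an event $E$ in a cell $C$ of a partition is $\PP[E\mid C]$.

\begin{lemma}\label{l:reg}
Consider $D$ partitions of a finite probability space, and an event $E$ with $\PP[E]\geq\eta>0$. Put $\ell:=\lceil\log_2(2D/\eta)\rceil$ and $\Lambda:=4D\ell^D$. Then there are a nonempty $E'\subseteq E$ and numbers $\delta_\cP\in[\eta/(2D),1]$, one for each partition $\cP$, such that the density of $E'$ in every cell of $\cP$ that it meets lies in $[\delta_\cP/\Lambda,\delta_\cP]$.
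\end{lemma}

\begin{proof}
Discard the points of $E$ that lie in a cell, of any of the partitions, in which $E$ has density at most $\eta/(2D)$. Their total probability is at most $\eta/2$. Classify each remaining point by the $D$ densities of $E$ in its cells, each rounded up to a power of $1/2$. There are at most $\ell^D$ classes, so one of them, $E_1$, has probability at least $\PP[E]/(2\ell^D)$. Let $\delta_\cP$ be its rounded densities. In every cell of $\cP$ that meets $E_1$ the density of $E$ lies in $(\delta_\cP/2,\delta_\cP]$. These cells therefore have total probability less than $2\PP[E]/\delta_\cP$.

Start from $E_1$. As long as the current set meets a cell of some $\cP$ in which its density is below $\delta_\cP/\Lambda$, remove its points in that cell. Each cell is emptied at most once, so the probability removed is less than $2D\,\PP[E]/\Lambda\leq\PP[E_1]$. Let $E'$ be what remains.
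\end{proof}

\subsection{Appendix: Proof of Proposition \ref{p:closure}}

Adding $z^j$ only permutes the goods, so we may assume that $z^j=0$. Thus $\cC$ consists of the sets $\{a_i(\omega):i\in I\}$ with $\omega\in E$. Put
\[
\kappa:=n^{1/(6m)}.
\]
We will reveal the pairs $(P_t,Q_t)$ one at a time. Each pair divides the number of possible goods by about $n$. We will show that $\kappa^6$ values of the pair nevertheless suffice to recover, by closure, all the goods that were possible before it was revealed.

Step 1 uses the device of fixing a few coordinates so as to make the others nearly uniform (see G\"o\"os, Lovett, Meka, Watson, and Zuckerman 2016). Step 2 is a second-moment version of the principle that a random set contains a member of a well-spread family (see Alweiss, Lovett, Wu, and Zhang 2021).

\medskip\noindent\textbf{Step 1: A nearly uniform distribution.}
Write
\[
y_t:=(P_1,Q_1,\dots,P_t,Q_t),\qquad\omega_i:=\big(\lambda_i,(P_t(i),Q_t(i))_{t=1,\dots,m}\big),\qquad\omega_J:=(\omega_i)_{i\in J}.
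\]
Here $y_0$ is empty, and $a_i$ is a function of $\omega_i$. Apply Lemma \ref{l:reg}, with $\eta=n^{-m}$, to the partitions of $\Omega$ by the values of $(y_t,\omega_J)$ and of $(y_t,\omega_J,a_i)$, for all $0\leq t\leq m$, $J\subseteq I$, and $i\in I$. Their number is bounded in terms of $m$, so $\Lambda$ is at most a fixed power of $\log n$. For large $n$ we thus have $\Lambda^{m+1}\leq\kappa^{1/2}$, and $\delta_\cP\geq n^{-(m+1)}$ for all $\cP$.

Suppose that $\cP'$ refines $\cP$. The density of $E'$ in a cell of $\cP$ is an average of its densities in cells of $\cP'$, and so
\begin{equation}\label{eq:refine}
\delta_{\cP'}\geq\delta_\cP/\Lambda.
\end{equation}
If $C'\subseteq C$ are cells of $\cP'$ and $\cP$ that meet $E'$, it follows that
\begin{equation}\label{eq:ratio}
\Lambda^{-2}\leq\frac{\PP[C'\mid E'\cap C]}{\PP[C'\mid C]}=\frac{\PP[E'\mid C']}{\PP[E'\mid C]}\leq\Lambda\frac{\delta_{\cP'}}{\delta_\cP}.
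\end{equation}

Let $\delta_{t,J}$ be the number attached to the partition by $(y_t,\omega_J)$. Choose $I_0\subseteq I$ that maximizes
\[
\kappa^{-|I_0|/2}\prod_{t=0}^m\delta_{t,I_0}.
\]
Comparison with the empty set gives $\kappa^{|I_0|/2}\leq n^{(m+1)^2}$, and so $|I_0|\leq12m(m+1)^2<d$. Next let $\emptyset\neq J\subseteq I\setminus I_0$. Comparison with $I_0\cup J$ shows that the product of the $m+1$ ratios $\delta_{t,I_0\cup J}/\delta_{t,I_0}$ is at most $\kappa^{|J|/2}$. Each ratio is at least $1/\Lambda$ by (\ref{eq:refine}). Hence, for every $t$,
\begin{equation}\label{eq:spread}
\Lambda\,\frac{\delta_{t,I_0\cup J}}{\delta_{t,I_0}}\leq\Lambda^{m+1}\kappa^{|J|/2}\leq\kappa^{|J|}.
\end{equation}

Fix a value of $\omega_{I_0}$ that occurs in $E'$, and let $\nu$ be uniform on the points of $E'$ that have this value. A \emph{node of depth $t$} is a value $y$ of $y_t$ with positive $\nu$-probability. Let $\nu_y$ be $\nu$ conditioned on $y_t=y$. Let $\PP_y$ be $\PP$ conditioned on $y_t=y$ and on the fixed value of $\omega_{I_0}$.

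Under $\PP_y$, the variables $\lambda_i$ with $i\notin I_0$ are independent and uniform. Moreover, since $|I_0|<d$, for each $i\notin I_0$ the variables $\lambda_i$ and $P_u(i),Q_u(i)$ with $u>t$ are independent and uniform. In particular, $a_i$ is uniform on a set of $n^{m-t+1}$ goods.

By (\ref{eq:ratio}) and (\ref{eq:spread}), the $\nu_y$-probability of any value of $\omega_J$ is at most $\kappa^{|J|}$ times its $\PP_y$-probability. By the lower bound in (\ref{eq:ratio}), applied to the partition by $(y_t,\omega_{I_0},a_i)$, the $\nu_y$-probability of any value of $a_i$ is either zero or at least $\Lambda^{-2}\geq1/\kappa$ times its $\PP_y$-probability. So for every node $y$ of depth $t$, every $i\in I\setminus I_0$, and every $J\subseteq I\setminus I_0$:

\begin{description}
\item[(a)] Every nonzero probability $\nu_y[a_i=v]$ lies between $\kappa^{-1}n^{-(m-t+1)}$ and $\kappa n^{-(m-t+1)}$.
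\item[(b)] If $t<m$, every value of $(P_{t+1}(i),Q_{t+1}(i))$ has $\nu_y$-probability at most $\kappa/n^2$.
\item[(c)] Every value of $(\lambda_i)_{i\in J}$ has $\nu_y$-probability at most $(\kappa/n)^{|J|}$.
\end{description}

\noindent\textbf{Step 2: A few children generate their parent.}
For a node $y$ let
\[
Z(y):=\{a_i(\omega):i\in I,\ \nu_y(\omega)>0\}.
\]
Fix a node $y$ of depth $t<m$. Its \emph{children} are the nodes of depth $t+1$ that extend it. We claim that \emph{there are at most $\kappa^6$ children $y'$ such that the $\cC$-closure of the union of their sets $Z(y')$ contains $Z(y)$}.

The goods $a_i$ with $i\in I_0$ are fixed, and belong to every $Z(y')$. We therefore consider only goods of $Z(y)$ in the columns $I\setminus I_0$.

Draw a child $y'$ according to $\nu_y$, and let $\rho_v$ be the probability that $v\in Z(y')$. Since $\nu_y$ is the average of the $\nu_{y'}$, applying (a) at $y$ and at $y'$ gives $\kappa^{-1}n^{-(m-t+1)}\leq\rho_v\,\kappa n^{-(m-t)}$. Thus
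\[
\rho_v\geq\frac{1}{\kappa^2n}.
\]
Let $v,v'$ be goods in the same column $i$ with different second components. If both lie in $Z(y')$, then the affine function $\lambda\mapsto P_{t+1}(i)+\lambda Q_{t+1}(i)$ takes prescribed values at two points, and these determine it. By (b), this has probability at most $\kappa/n^2\leq\kappa^5\rho_v\rho_{v'}$.

A \emph{trial} consists of drawing $\beta:=\lceil\kappa^5\rceil$ children for each column in $I\setminus I_0$, all independently and according to $\nu_y$. For a good $v$ in column $i$, count the draws for column $i$ with $v\in Z(y')$, and let $W_v$ be this count divided by $\beta\rho_v$. For $v,v'$ as above,
\begin{equation}\label{eq:moments}
\EE[W_v]=1,\qquad\EE[W_vW_{v'}]\leq1+\frac{\kappa^5}{\beta}\leq2,\qquad\EE[W_v^2]\leq1+\frac{1}{\beta\rho_v}\leq\frac{2n}{\kappa^3}.
\end{equation}

Now fix a target good $v^*\in Z(y)$ in a column $i^*\in I\setminus I_0$, and put $I':=I\setminus(I_0+i^*)$. Choose a node $y^*$ of depth $m$ that extends $y$ and has $v^*\in Z(y^*)$. Let $\nu^*$ be $\nu_{y^*}$ conditioned on $a_{i^*}=v^*$. This condition fixes $\lambda_{i^*}$, and by (a) it has probability at least $1/(\kappa n)$. So by (c), for $\emptyset\neq J\subseteq I'$, every value of $(\lambda_i)_{i\in J}$ has $\nu^*$-probability at most
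\begin{equation}\label{eq:link}
\kappa n\,(\kappa/n)^{|J|+1}\leq(\kappa^3/n)^{|J|}.
\end{equation}
Consider the following function of the trial:
\[
Y:=\sum_\omega\nu^*(\omega)\prod_{i\in I'}W_{a_i(\omega)}.
\]
Different columns use independent draws, so $\EE[Y]=1$. To bound $\EE[Y^2]$, take two independent samples from $\nu^*$, and let $J$ be the set of $i\in I'$ at which their values of $\lambda_i$ agree. All the polynomials are fixed under $\nu^*$. The two samples thus select the same good in each column of $J$, and goods with different second components in each column of $I'\setminus J$. By (\ref{eq:link}), a given $J$ arises with probability at most $(\kappa^3/n)^{|J|}$. Together with (\ref{eq:moments}) this gives
\[
\EE[Y^2]\leq\sum_{J\subseteq I'}(\kappa^3/n)^{|J|}\cdot2^{|I'|}(n/\kappa^3)^{|J|}\leq4^r.
\]
By the Cauchy--Schwarz inequality, $Y>0$ with probability at least $4^{-r}$.

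If $Y>0$, there is $\omega\in E$ with $a_{i^*}(\omega)=v^*$ such that every other good $a_i(\omega)$, $i\in I$, lies in one of the drawn sets $Z(y')$. Then $v^*$ belongs to the $\cC$-closure of their union.

Perform $\lceil4^r\ln(2k)\rceil$ independent trials. A given target is missed in all of them with probability at most $1/(2k)$. So for some outcome no target is missed. The number of children drawn is at most $r\beta\lceil4^r\ln(2k)\rceil$, which is less than $\kappa^6$ for large $n$. This proves the claim.

\medskip\noindent\textbf{Step 3: The seeds.}
Apply the claim to the node $y_0$ of depth $0$, then to each of the chosen children, and so on. We obtain at most $\kappa^{6m}=n$ nodes of depth $m$ such that the $\cC$-closure of the union of their sets $Z(y)$ contains $Z(y_0)$. Take this union as the set of seeds. At depth $m$ the good $a_i$ is determined by $\lambda_i$, so $|Z(y)|\leq rn$, and there are at most $rn^2$ seeds.

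Finally, $Z(y_0)\subseteq\bigcup_{C\in\cC}C$. Since $|I|>d>|I_0|$, there is a column in $I\setminus I_0$, and (a) shows that $Z(y_0)$ has at least $n^{m+1}/\kappa\geq n^m$ goods in that column.\ \rule{0.5em}{0.5em}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}\setlength{\itemsep}{0pt}}
\item Alon, N., I. Newman, A. Shen, G. Tardos, and N. Vereshchagin (2007), ``Partitioning Multi-Dimensional Sets in a Small Number of `Uniform' Parts,'' \emph{European Journal of Combinatorics} 28, 134--144.
\item Alweiss, R., S. Lovett, K. Wu, and J. Zhang (2021), ``Improved Bounds for the Sunflower Lemma,'' \emph{Annals of Mathematics} 194, 795--815.
\item Babaioff, M., N. Immorlica, B. Lucier, and S. M. Weinberg (2020), ``A Simple and Approximately Optimal Mechanism for an Additive Buyer,'' \emph{Journal of the ACM} 67(4).
\item Ben Moshe, R., S. Hart, and N. Nisan (2022), ``Monotonic Mechanisms for Selling Multiple Goods,'' arXiv 2210.17150.
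\item Briest, P., S. Chawla, R. Kleinberg, and S. M. Weinberg (2015), ``Pricing Lotteries,'' \emph{Journal of Economic Theory} 156, 144--174.
\item Dziewulski, P. and J. K.-H. Quah (2024), ``Comparative Statics with Linear Objectives: Normality, Complementarity, and Ranking Multi-Prior Beliefs,'' \emph{Econometrica} 92, 167--200.
\item Edmonds, J. (1970), ``Submodular Functions, Matroids, and Certain Polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 69--87.
\item G\"o\"os, M., S. Lovett, R. Meka, T. Watson, and D. Zuckerman (2016), ``Rectangles Are Nonnegative Juntas,'' \emph{SIAM Journal on Computing} 45, 1835--1869.
\item Hart, S. and N. Nisan (2019), ``Selling Multiple Correlated Goods: Revenue Maximization and Menu-Size Complexity,'' \emph{Journal of Economic Theory} 183, 991--1029.
\item Hart, S. and N. Nisan (2026a), ``Existence of Optimal Mechanisms for Selling Multiple Goods: An Elementary Proof,'' arXiv 2601.01607.
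\item Hart, S. and N. Nisan (2026b), ``Extending Mechanisms,'' arXiv 2610.27839.
\item Hart, S. and P. J. Reny (2015), ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10, 893--922.
\end{list}

\end{document}
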